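\documentclass[10pt]{amsart}
\usepackage{amsthm, amsmath, amssymb}

\newtheorem{teo}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{Notation}{Notation}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\bp}{\mathbf p}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}
\title{Alternating monodromy in asymptotically minimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact Riemann surface of genus $g>0$ carries meromorphic functions of degree $d$ with monodromy group $A_d$, for all $d\geq 2g+Cg^{2/3}$, where $C$ is an absolute constant. The term $2g$ is optimal.
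\end{abstract}
\maketitle

\section{Introduction}

A meromorphic function $f:X\to\PP^1$ of degree $d$ on a compact Riemann surface of genus $g$ determines a transitive subgroup $M(f)$ of the symmetric group $S_d$, its \emph{monodromy group}. This paper concerns the degrees $d$ in which an arbitrary, fixed $X$ has a function with
$$M(f)=A_d.$$

For the general surface the answer is known. By work of Guralnick, Magaard and Shareshian (\cite{GM}, \cite{GS}), an indecomposable function on the general surface of genus $g>3$ has monodromy group $S_d$ or $A_d$. Fried, Klassen and Kopeliovich realized the alternating groups on the general surface of genus one (\cite{FKK}). Magaard and V\"olklein then showed that, for $g\geq3$, the group $A_d$ occurs on the general surface exactly when $d\geq 2g+1$ (\cite{MV}). The coverings of degree $2g+1$ whose branch cycles are $3$-cycles were counted in \cite{FMNP}.

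These theorems say that a Hurwitz space dominates the moduli space $\mathcal M_g$. They do not apply to a given surface, since the degree and the monodromy group can both drop under specialization. The result for all surfaces is due to Artebani and Pirola (\cite{AP}). Using sections of spin bundles with exact square, they realized $A_d$ on every $X$ for $d\geq 12g+4$, in a family of dimension $[\frac{d+3}{2}]-2g+2$.

We show that, up to a term of lower order, every surface behaves like the general one.

\begin{teo}\label{main}
Let $X$ be any compact Riemann surface of genus $g>0$, and let $d$ be an integer with
$$d\geq 2g+\min\{\,g+3,\ 10^6g^{2/3}\,\}.$$
Then the set $\mathcal F(X,d)$ of functions $f\in\CC(X)$ of degree $d$ with $M(f)=A_d$ is not empty. Its dimension at each point is at least $d-2g+2$.
\end{teo}

The bound is smaller than $12g+4$ for every $g$. Neither the coefficient $2$ nor the dimension can be improved (Theorem \ref{sharp} in section 5). We do not prove that $d\geq 2g+1$ suffices for every surface, and we have not tried to optimize the constant $10^6$.

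The proof has two parts. In section 3 we start from the functions of degree $g+1$ on $X$. They have $4g$ branch points and depend on $g+3$ parameters. We make the branch points collide in pairs, one pair at a time and transversally, until only $O(g^{2/3})$ parameters remain. The danger is that on a special surface every further collision might be tangential, or might force the function to degenerate. We exclude this by comparing two intersection numbers. The unwanted collisions are controlled by a Jacobian determinant, hence by the logarithmic canonical class of the family. An upper bound for this class is proved in section 6. On the other side, the Hodge index theorem gives a lower bound for the number of all collisions.

In section 4 we attach to $X$ a rational curve, with a map branched over the points left unpaired. Smoothing the node, with $X$ fixed, gives a function whose branch divisor is even and whose monodromy group is $A_d$. Each pair created in section 3 saves one unit in the degree.

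Several tools are borrowed. The smoothing of coverings of nodal curves comes from \cite{HM} and is applied to alternating groups in \cite{MV} and \cite{AP}. As in \cite{AP}, the group is identified by Jordan's theorem. Lemma \ref{jac} is in the spirit of the Wronskian estimates of \cite{BM}. The random choice of independent sets in Proposition \ref{step} is a simple instance of the rounding methods used for matroids (see \cite{CVZ}).

\section{Preliminaries and Notation}

The \emph{branch divisor} of $f:X\to\PP^1$ is the direct image of its ramification divisor. It has degree $2d+2g-2$. The local monodromy at a point of $\PP^1$ has the same parity as the multiplicity of that point in the branch divisor. Thus $M(f)\subset A_d$ if and only if the branch divisor is divisible by two. Recall also that $M(f)$ is primitive exactly when $f$ is indecomposable.

We use Jordan's theorem (see \cite[Theorem 3.3A]{DM}).

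\begin{Lemma}\label{jordan}
A primitive subgroup of $S_d$ which contains a $3$-cycle contains $A_d$.
\end{Lemma}

The rational functions that we need are also well known (compare \cite{LO}).

\begin{Lemma}\label{rat}
Let $t_1,\dots,t_\ell\in\PP^1$ be distinct points, and let $2\leq e_\nu<m$ be integers with $\sum_{\nu=1}^\ell(e_\nu-1)=2m-2$. There is an indecomposable map $\varphi:\PP^1\to\PP^1$ of degree $m$ with exactly one ramification point over each $t_\nu$, of index $e_\nu$, and no other ramification.
\end{Lemma}

\begin{proof}
Note that $\ell\geq3$. By Riemann's existence theorem we need cycles of lengths $e_\nu$ in $S_m$, with product $1$, generating a transitive group. Braid moves show that their order does not matter. We use induction on $\ell$, allowing $e_\nu=m$. The case $\ell=3$ is \cite[Lemma 2.1]{LO}. If $\ell\geq4$, the two smallest lengths satisfy $e+e'-1\leq m$. We replace them by the single length $e+e'-1$, and then write the corresponding cycle as the product of an $e$-cycle and an $e'$-cycle.

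Suppose that $\varphi=\varphi_2\circ\varphi_1$ with both degrees greater than $1$. Each fibre of $\varphi$ has at most one ramification point, so $\varphi_1$ is totally ramified over every ramification point of $\varphi_2$. By Hurwitz's formula there are at most two such points, and then $\varphi_2$ is totally ramified at them. Hence some $e_\nu$ equals $m$, a contradiction.
\end{proof}

The next inequality is the case of surfaces of the reverse Khovanskii--Teissier inequality.

\begin{Lemma}\label{hodge}
Nef classes $\alpha,\beta,\xi$ on a smooth connected projective surface satisfy $(\alpha\cdot\beta)\,\xi^2\leq2(\alpha\cdot\xi)(\beta\cdot\xi)$.
\end{Lemma}

\begin{proof}
We may assume $\xi^2=1$. Write $\alpha=a\xi+\alpha'$ and $\beta=b\xi+\beta'$ with $\alpha',\beta'\in\xi^\perp$. Then $-\alpha'^2\leq a^2$ and $-\beta'^2\leq b^2$. The intersection form is negative definite on $\xi^\perp$, so $\alpha'\cdot\beta'\leq ab$.
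\end{proof}

\begin{Notation}
We fix $X$ of genus $g>0$ and put $k=g+1$, $N=4g$. The variety of maps $X\to\PP^1$ of degree $d$ is denoted by $\Mor_d$. For $d\geq g$ we have $H^1(X,f^*T_{\PP^1})=0$. So $\Mor_d$ is smooth of dimension $2d-g+1$, with tangent space $H^0(X,f^*T_{\PP^1})$ at $f$. Maxima and minima of divisors are taken coefficient by coefficient. Sums over $i\neq j$ are over ordered pairs.
\end{Notation}

\section{Functions with paired branch points}

Let $U$ be the variety of tuples $(f,x_1,\dots,x_N)$, where $f\in\Mor_k$ has $N$ distinct ramification points $x_1,\dots,x_N$. It is not empty, because every surface of genus $g$ is a simple covering of $\PP^1$ of degree $g+1$ (\cite[Proposition 8.1]{Fu}). It is \'etale over $\Mor_k$, hence smooth of dimension $g+3$. The branch points define morphisms
$$b_i=f(x_i):U\to\PP^1,\qquad db_i(u)=u(x_i)\quad\mbox{for } u\in H^0(X,f^*T_{\PP^1}).$$
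Since $f^*T_{\PP^1}$ has degree $2g+2$, any $2g+3$ of the $db_i$ span the cotangent space of $U$.

\begin{defin}
A \emph{pairing} of length $r$ is a sequence $\bp=((i_1,j_1),\dots,(i_r,j_r))$ formed by $2r$ distinct indices in $\{1,\dots,N\}$. The other indices are called \emph{free}. Let $U_\bp\subset U$ be the set of points where the $r$ equations $b_{i_\nu}=b_{j_\nu}$ hold and have linearly independent differentials. A \emph{stratum} of length $r$ is a pairing $\bp$ of length $r$ together with a connected component $W$ of $U_\bp$.
\end{defin}

A stratum of length $r$ is smooth of dimension
$$w=g+3-r.$$
Our aim is to find strata of small dimension.

Until the end of the proof of Proposition \ref{step} we fix a stratum $W$ with $w\geq9$. Let $I$ be its set of free indices, so that $|I|=2g-6+2w$. We call a subset of $I$ \emph{independent} if the corresponding $db_i$ are linearly independent at the general point of $W$. The rank $\rk S$ and the span $\langle S\rangle\subset I$ of a subset $S\subset I$ are understood in the same way. A \emph{basis} is an independent set with $w$ elements. Since $|I|-w\geq2g+3$, the set $I$ contains two disjoint bases.

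\begin{Notation}
Let $Y$ be a smooth projective compactification of $W$ to which all the $b_i$ extend as morphisms. We denote by $\Delta$ the sum of the prime divisors contained in $Y\setminus W$. For a set $S$ of indices we put
$$h_i=b_i^*\cO(1),\qquad h_S=\prod_{i\in S}h_i,\qquad H_S=\sum_{i\in S}h_i,\qquad H=\sum_{i=1}^Nh_i .$$
The letters $B$, $A$, $F$ denote subsets of $I$ with $w$, $w-1$, $w-2$ elements respectively.
\end{Notation}

The classes $h_i$ are nef, $h_i^2=0$, and $h_S$ is the class of a general fibre of $b_S:Y\to(\PP^1)^S$. In particular the number $h_B$ is the degree of $b_B$. It is positive if and only if $B$ is a basis.

The following estimate will be proved in section 6.

\begin{Lemma}\label{can}
We can choose $Y$ so that $(K_Y+\Delta)\cdot h_A\leq23\,H\cdot h_A$ for every $A$.
\end{Lemma}

Fix such a $Y$. For $i,j\in I$ such that the maps $b_i,b_j$ are different, let $D_{ij}\sim h_i+h_j$ be the divisor $\{b_i=b_j\}$ on $Y$. Let $G_{ij}$ be the sum of those components of $D_{ij}$ which have multiplicity one and meet $W$. If $b_i=b_j$ identically, we put $G_{ij}=0$. The components of $G_{ij}$ are exactly the closures of the strata contained in $W$ whose pairing is $(\bp,(i,j))$. We also put
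$$T_{ijl}=\min(D_{ij},D_{il}),$$
with $T_{ijl}=0$ if one of the two divisors is not defined. Finally, for an independent set $R$ and $i\in R$, we put
$$\psi_i^R=\max_{j\in R\setminus\{i\}}D_{ij}\qquad(\psi_i^R=0\mbox{ if }R=\{i\}).$$

We bound the sum of the $\psi_i^R$ first from above and then from below.

\begin{Lemma}\label{jac}
For every independent set $R$ and every $A$,
$$\sum_{i\in R}\psi_i^R\cdot h_A\leq\Big(\sum_{i\neq j\in R}G_{ij}+100H\Big)\cdot h_A.$$
\end{Lemma}

\begin{proof}
We may assume $|R|\geq2$. Extend $R$ to a basis $B$, and let $J\sim K_Y+2H_B$ be the ramification divisor of $b_B$. By Lemma \ref{can} we have $(4J+2\Delta)\cdot h_A\leq100H\cdot h_A$. So it is enough to prove that
\begin{equation}\label{divineq}
\sum_{i\in R}\psi_i^R\leq\sum_{i\neq j\in R}G_{ij}+4J+2\Delta .
\end{equation}
Let $E$ be a prime divisor and $n_i=\ord_E\psi_i^R$. Join each $i\in R$, by an edge of weight $n_i$, to some $j\neq i$ in $R$ with $\ord_ED_{ij}=n_i$. Each connected component of this graph has exactly one cycle, with at least two edges. Deleting the lightest edge of each cycle leaves a forest of total weight $n\geq\frac12\sum n_i$.

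Work at a general point of $E$, with a local equation $u$ of $E$ and a coordinate on $\PP^1$ in which all the $b_i$ are finite. Up to sign, $\bigwedge_{i\in B}db_i$ is the product of the forms $d(b_i-b_j)$ given by the edges of the forest and of some of the $db_i$. An edge of weight $\nu$ gives a section of $u^\nu\Omega^1_Y(\log E)$. Hence the product lies in $u^n\Omega_Y^w(\log E)$, that is, $\ord_EJ\geq n-1$. Therefore
$$\sum n_i\leq 2\ord_EJ+2.$$
This proves (\ref{divineq}) along $E$ if $E$ is a component of $J$ or of $\Delta$. Otherwise $E$ meets $W$, and no $d(b_i-b_j)$ with $i\neq j$ in $R$ vanishes at its general point. Then $\ord_ED_{ij}=\ord_EG_{ij}$ for these $i,j$, and (\ref{divineq}) holds again.
\end{proof}

\begin{Lemma}\label{surf}
For an independent set $R$ and any $F$, put
$$V=H_R^2\cdot h_F,\qquad \tau=\sum T_{ijl}\cdot h_i\cdot h_F,$$
where the sum is over the ordered triples of distinct elements of $R$. Then
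$$\sum_{i\in R}\psi_i^R\cdot H_R\cdot h_F\geq\frac{|R|}{10}\,(V-25\tau).$$
\end{Lemma}

\begin{proof}
Both sides are additive over the components of a general fibre of $b_F$. We may therefore replace $h_F$ by one such component $\Sigma$, a smooth surface, and compute all products on $\Sigma$. Write $\psi_i=\psi_i^R$, $c=|R|$, $a_i=h_i\cdot H_R$ and $\tau_i=\sum_{j\neq l}T_{ijl}\cdot h_i$. Then $V=\sum a_i$ and $\tau=\sum\tau_i$. We may assume $V>0$. Let
$$R_+=\{i\in R:a_i\geq V/(10c)\},\qquad R_-=R\setminus R_+ .$$

\emph{Case 1: $|R_+|\geq c/2$.} For fixed $i$, the effective divisors $\psi_i-D_{ij}$ on $Y$ have no common component. So no curve of $\Sigma$ lies in all of them. As the $D_{ij}$ are nef, it follows that $\psi_i$ is nef on $\Sigma$. Inclusion and exclusion gives $\psi_i\geq\sum_jD_{ij}-\frac12\sum_{j\neq l}T_{ijl}$, whence $\psi_i\cdot h_i\geq a_i-\tau_i/2$. For $i\in R_+$, Lemma \ref{hodge} now gives
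$$\psi_i\cdot H_R\geq\frac{V}{2a_i}\Big(a_i-\frac{\tau_i}2\Big)\geq\frac V2-\frac52\,c\,\tau_i .$$
The sum over $R_+$ is at least $cV/4-5c\tau/2$, which is enough.

\emph{Case 2: $|R_-|>c/2$.} We claim that on $Y$
\begin{equation}\label{cluster}
\sum_{i\in R_+,\,j\in R_-}D_{ij}\leq\frac54\sum_{i\in R_+}\psi_i+\frac14\sum_{i\neq i'\in R_+}D_{ii'}+\sum_{j\neq j'\in R_-}D_{jj'} .
\end{equation}
Fix a prime divisor $E$ and an integer $\nu\geq1$. The condition ``$i=j$ or $\ord_ED_{ij}\geq\nu$'' is an equivalence relation on $R$. Suppose that a class has $x$ elements in $R_+$ and $z\geq1$ elements in $R_-$. Then $\ord_E\psi_i\geq\nu$ for these $x$ elements, and
$$xz=x+x(z-1)\leq x+\frac{x^2}4+(z-1)^2\leq\frac54x+\frac14x(x-1)+z(z-1).$$
Summing over the classes and over $\nu$ proves (\ref{cluster}).

Put $V_\pm=\sum_{i\in R_\pm}a_i$, so that $V_-\leq V/10$ and $V_+\geq9V/10$. Intersecting (\ref{cluster}) with $H_R$ on $\Sigma$, we find
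$$|R_-|V_+\leq\frac54\sum_{i\in R}\psi_i\cdot H_R+\frac12|R_+|V_++2|R_-|V_- .$$
Since $|R_+|<|R_-|$, we get $\frac54\sum\psi_i\cdot H_R\geq|R_-|(V_+/2-2V_-)\geq cV/8$.
\end{proof}

The error term $\tau$ is controlled by the next lemma.

\begin{Lemma}\label{triple}
For distinct $i,j\in I\setminus A$ we have
$$\sum_{l\in A}T_{ijl}\cdot h_i\cdot h_{A\setminus\{l\}}\leq(h_i+h_j)\cdot h_A.$$
\end{Lemma}

\begin{proof}
We may assume that $D_{ij}$ is defined. Push it forward by $(b_i,b_A):Y\to\PP^1\times(\PP^1)^A$. The result is an effective divisor, of degree $(h_i+h_j)\cdot h_A$ on the lines $\PP^1\times\{\mbox{point}\}$. It contains the direct image of $T_{ijl}$, which is the diagonal $\{b_i=b_l\}$ taken $T_{ijl}\cdot h_i\cdot h_{A\setminus\{l\}}$ times. These diagonals are distinct and have degree one on those lines.
\end{proof}

We attach three numbers to the stratum:
$$\mu(W)=\sum_Bh_B,\qquad\rho(W)=\sum_{i\notin I}\sum_Ah_i\cdot h_A,\qquad
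\gamma(W)=\sum_A\ \sum_{i\neq j\in I\setminus A}G_{ij}\cdot h_A .$$
They do not depend on $Y$. We have $\mu(W)>0$ and $\sum_AH\cdot h_A=w\mu(W)+\rho(W)$. The number $\gamma(W)$ is the sum of $\mu(W')$ over the strata $W'\subset W$ obtained by appending one pair to $\bp$.

\begin{prop}\label{step}
If $w\geq10^8$, then
$$\gamma(W)\geq\frac{w^2}{320}\,\mu(W)-32\cdot10^{10}\,\frac gw\,\big(w\mu(W)+\rho(W)\big).$$
\end{prop}

\begin{proof}
We omit $W$ from the notation. We will apply Lemmas \ref{jac} and \ref{surf} to a random independent set.

\emph{Step 1: weights.} For $i\in I$ let $\pi_i=\mu^{-1}\sum_{B\ni i}h_B$. A basis has at most $|S|$ elements in $\langle S\rangle$, so
$$\sum_{i\in I}\pi_i=w,\qquad\sum_{i\in\langle S\rangle}\pi_i\leq|S|\quad\mbox{for all }S\subset I.$$
Let $t_0$ be the largest number with $\sum_{\pi_i\geq t_0}\pi_i\geq w/2$. Then $\sum_{\pi_i\leq t_0}\pi_i>w/2$, and so $t_0>w/(2|I|)$. Put $t=\min(t_0,1/4)$. Since $2w\leq|I|\leq4g$,
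\begin{equation}\label{tbound}
\frac w{8g}\leq t\leq\frac14 .
\end{equation}
Let $\chi$ be the characteristic function of the union of two disjoint bases. Put $q_i=\min(t,\pi_i+\chi(i))$ and $q(S)=\sum_{i\in S}q_i$. For all $S$ and $F$,
\begin{equation}\label{qbound}
q(I)\leq3w,\qquad q(\langle S\rangle)\leq3|S|,\qquad q(I\setminus F)\geq w/4 .
\end{equation}
Only the last inequality needs a proof. If $t=t_0$, then $q(I)>w/2$ and $q(F)\leq w/4$. If $t=1/4$, the two bases have at least $w$ elements outside $F$, each of weight $1/4$.

Let $I_0=\{i:\pi_i\geq t\}$, so that $q_i=t$ on $I_0$. The mean of $|B\cap I_0|$ with respect to the weights $h_B/\mu$ is at least $w/2$. By convexity,
\begin{equation}\label{jensen}
\sum_Bh_B\,|B\cap I_0|\,(|B\cap I_0|-1)\geq w^2\mu/5 .
\end{equation}

\emph{Step 2: the random sets.} Put $\theta=10^{-4}$ and $p=\theta t$. Form a random set $S\subset I$ by including each $i$, independently, with probability $\theta q_i\leq p$. For each $F$, let $R_F$ be a maximal independent subset of $S\setminus F$, chosen by any fixed rule.

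Let $Z$ be the number of $i\in S$ with $i\in\langle S\setminus\{i\}\rangle$. By (\ref{qbound}),
$$\EE|S|\leq3\theta w,\qquad \EE Z\leq\theta\,\EE\,q(\langle S\rangle)\leq9\theta^2w .$$
So $Z>\theta w/16$ with probability at most $144\theta$. The variable $|S\setminus F|$ has mean at least $\theta w/4$, and its variance is at most its mean. By Chebyshev's inequality it is less than $3\theta w/16$ with probability at most $64/(\theta w)$. Since $\rk(S\setminus F)\geq|S\setminus F|-Z$, we obtain
\begin{equation}\label{rank}
\Prob\big(\rk(S\setminus F)<\theta w/8\big)\leq144\theta+\frac{64}{\theta w}<0.03 .
\end{equation}
We will estimate in two ways the number
$$\Psi=\EE\sum_F\sum_{i\in R_F}\psi_i^{R_F}\cdot H_{R_F}\cdot h_F .$$

\emph{Step 3: the lower bound.} Let $V_F,\tau_F$ be the numbers of Lemma \ref{surf} for $R_F$ and $F$. Put $V_F'=V_F$ if $|R_F|\geq\theta w/8$, and $V_F'=0$ otherwise. The left side in Lemma \ref{surf} is never negative, so
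\begin{equation}\label{low0}
\Psi\geq\frac{\theta w}{80}\ \EE\sum_F(V_F'-25\tau_F).
\end{equation}

Fix a basis $B$ and $i\neq j$ in $B\cap I_0$, and take $F=B\setminus\{i,j\}$. The ordered pair $(i,j)$ contributes $h_B$ to $V_F'$ when $i,j\in R_F$ and $|R_F|\geq\theta w/8$. The event $i,j\in S$ has probability $p^2$, and conditioning on it amounts to replacing $S$ by $S\cup\{i,j\}$. An element outside the span of the others belongs to every maximal independent subset. Hence the pair contributes with probability at least
$$p^2\,\Prob\big(\rk(S\setminus F)\geq\theta w/8,\ \ i\notin\langle S\cup\{j\}\rangle,\ \ j\notin\langle S\cup\{i\}\rangle\big).$$
For given $S$ and $j\in B$, at most $|S|$ other elements of $B$ lie in $\langle S\cup\{j\}\rangle$. So the last two conditions exclude at most $2w|S|$ ordered pairs in $B$. With (\ref{jensen}) and (\ref{rank}), this gives
$$\EE\sum_FV_F'\geq(0.2-0.03-6\theta)\,p^2w^2\mu .$$

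Three distinct indices $i,j,l$ lie in $R_F$ with probability at most $p\,\theta^2q_iq_j$. Putting $A=F\cup\{l\}$ and using Lemma \ref{triple}, we get
$$\EE\sum_F\tau_F\leq p\sum_A\sum_{i\neq j\in I\setminus A}\theta^2q_iq_j\,(h_i+h_j)\cdot h_A\leq2p^2\,\theta q(I)\,w\mu\leq6\theta\,p^2w^2\mu .$$
Since $0.17-156\theta>1/8$, inequality (\ref{low0}) becomes
\begin{equation}\label{low}
\Psi\geq\theta p^2w^3\mu/640 .
\end{equation}

\emph{Step 4: the upper bound.} Lemma \ref{jac} gives
$$\Psi\leq\EE\sum_F\sum_{l\in R_F}\Big(\sum_{i\neq j\in R_F}G_{ij}+100H\Big)\cdot h_l\cdot h_F .$$
Each $A$ can be written as $F\cup\{l\}$ in $w-1$ ways. So the terms with $i,j,l$ distinct contribute at most $p^3w\gamma$, and the terms with $H$ at most $100pw(w\mu+\rho)$. The terms with $l\in\{i,j\}$ contribute at most $2p^2w^2\mu$, because $G_{ij}\cdot(h_i+h_j)\cdot h_F\leq2h_{F\cup\{i,j\}}$. As $\theta w\geq10^4$, this last amount is less than half of the right side of (\ref{low}). Therefore
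$$p^3w\gamma\geq\theta p^2w^3\mu/1280-100\,pw\,(w\mu+\rho).$$
Dividing by $\theta p^2w$, we find
$$t\gamma\geq\frac{w^2\mu}{1280}-\frac{100}{\theta^2t}(w\mu+\rho).$$
The statement follows from (\ref{tbound}) and $\gamma\geq0$.
\end{proof}

To iterate this estimate we must control $\rho$. This is possible after summing over all the strata of a given length.

\begin{prop}\label{small}
There is a stratum of dimension $\min\{g+3,[10^6g^{2/3}]\}$.
\end{prop}

\begin{proof}
Put $w_r=g+3-r$. Since $U$ is not empty, we may assume $w_0>10^6g^{2/3}$. Then $g>1000$, so $10^6g^{2/3}>10^8$. Let $\mu_r$ and $\rho_r$ be the sums of $\mu(W)$ and $\rho(W)$ over all the strata of length $r$. Then $\mu_0>0$, and $\mu_{r+1}$ is the sum of $\gamma(W)$ over the strata of length $r$.

We have $\rho_0=0$, and we claim that for $r\geq1$
\begin{equation}\label{bezout}
\rho_r\leq2r\,w_{r-1}^2\,\mu_{r-1}.
\end{equation}
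The set $U_\bp$ does not change if we reorder the pairs of $\bp$ or the entries of a pair. So the $2r$ positions in a pairing give equal contributions to $\rho_r$. The contribution of the position $i_r$ is the sum, over the strata $W$ of length $r-1$, of
$$\sum_A\sum_{i\neq j\in I\setminus A}G_{ij}\cdot h_i\cdot h_A\leq\sum_A\sum_{i\neq j\in I\setminus A}h_j\cdot h_i\cdot h_A=w_{r-1}(w_{r-1}-1)\,\mu(W).$$
In this formula $I$ is the set of free indices of $W$, while $A$ has $w_r-1=w_{r-1}-2$ elements. This proves (\ref{bezout}).

We now show by induction on $r$ that
\begin{equation}\label{growth}
\mu_{r+1}\geq w_r^2\,\mu_r/640\qquad\mbox{as long as }w_r>10^6g^{2/3}.
\end{equation}
By (\ref{bezout}) and the inductive hypothesis, $\rho_r\leq1280\,r\mu_r$. This also holds for $r=0$. Hence $w_r\mu_r+\rho_r\leq1280\,g\mu_r$. Summing Proposition \ref{step} over the strata of length $r$ gives
$$\mu_{r+1}\geq w_r^2\mu_r\Big(\frac1{320}-\frac{32\cdot10^{10}\cdot1280\,g^2}{w_r^3}\Big).$$
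Since $w_r^3>10^{18}g^2$, the subtracted fraction is less than $1/640$. This proves (\ref{growth}). So $\mu_r>0$ for the first $r$ with $w_r\leq10^6g^{2/3}$, and a stratum of that length exists.
\end{proof}

\section{Constructing maps with alternating monodromy}

We now pair off the free branch points by means of a rational tail.

\begin{prop}\label{glue}
Suppose that there is a stratum $W$ of dimension $w\geq4$. Then, for every $d\geq2g+w$, there is a function of degree $d$ on $X$ with monodromy group $A_d$.
\end{prop}

\begin{proof}
Let $r=g+3-w$ be the length of $W$, let $I$ be its set of free indices, and fix $(f,x_1,\dots,x_N)\in W$. Put
$$m=d-k,\qquad s=d-2g-w\geq0 .$$
Then $m\geq g+3>k$ and $2m-2=|I|+2+2s$.

\emph{The nodal map.} Choose a coordinate on $\PP^1$ in which all the $b_i$ are finite. Take distinct points $c_0,\dots,c_s\in\CC$ which are not branch points of $f$. The divisor
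$$\sum_{i\in I}b_i+2c_0+\dots+2c_s$$
has degree $2m-2$, and its multiplicities are at most $\max(k/2,2)\leq m-2$. By Lemma \ref{rat} it is the branch divisor of an indecomposable map $\varphi:\PP^1\to\PP^1$ of degree $m$ whose local monodromy at $c_0$ is a $3$-cycle. Choose $P\in f^{-1}(c_0)$ and an unramified point $Q\in\varphi^{-1}(c_0)$. The latter exists since $m\geq4$. Identifying $P$ with $Q$, we obtain a nodal curve $X_0=X\cup\PP^1$ and a map $\tilde f_0=(f,\varphi):X_0\to\PP^1$.

\emph{Its deformations.} Blow up $(P,0)$ in $X\times\CC$ and make the base change $\eta\mapsto\eta^2$. We get a family of curves $X_\eta$ with central fibre $X_0$ and with $X_\eta=X$ for $\eta\neq0$. Near the node it has equation $z\zeta=\eta^2$. The exact sequence
$$0\to\varphi^*T_{\PP^1}(-Q)\to\tilde f_0^*T_{\PP^1}\to f^*T_{\PP^1}\to0$$
shows that $\tilde f_0^*T_{\PP^1}$ has $h^1=0$ and $h^0=2m+g+3$. Hence the relative scheme of morphisms is smooth over the $\eta$-line at $\tilde f_0$ (see \cite[Theorem II.1.7]{Ko}). Thus the pairs $(\eta,\tilde f:X_\eta\to\PP^1)$ near $(0,\tilde f_0)$ form a manifold $\mathcal M$ of dimension $2m+g+4$.

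The map $\tilde f$ has one ramification point near each $x_i$. Its image $\tilde b_i$ is a holomorphic function on $\mathcal M$. It has $2m-2$ ramification points, counted with multiplicity, near those of $\varphi$. Their images are the roots of a monic polynomial $\Phi(y)$ whose coefficients are holomorphic on $\mathcal M$.

Near the node, write $\tilde f$ as a holomorphic function of $z$, $\zeta$ and the point of $\mathcal M$. The partial derivatives $\tilde f_z$ and $\tilde f_\zeta$ are units, because $P$ and $Q$ are unramified. For $\eta\neq0$ the ramification points are given by $z\tilde f_z=\zeta\tilde f_\zeta$. With $z=\eta v$ and $\zeta=\eta/v$ this equation becomes $v^2\tilde f_z=\tilde f_\zeta$, which has two simple nonzero roots when $\eta=0$. We obtain two more ramification points for $\eta\neq0$. Their images $b_+,b_-$ are holomorphic on $\mathcal M$, and for $\eta=0$ both equal the image of the node. We have found $N+2m=2d+2g-2$ ramification points for $\eta\neq0$, so there are no others.

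\emph{Even deformations.} Let $\mathcal Z\subset\mathcal M$ be defined by the $r$ equations $\tilde b_{i_\nu}=\tilde b_{j_\nu}$ of the pairing, together with the $2m-2$ equations
$$\Phi(y)=(y-b_+)(y-b_-)\prod_{i\in I}(y-\tilde b_i)\prod_{\nu=1}^s(y-c_\nu)^2 .$$
It contains $(0,\tilde f_0)$, and its dimension there is at least
$$(2m+g+4)-r-(2m-2)=w+3.$$
A point of $\mathcal Z$ with $\eta=0$ is a pair $(f',\varphi')$, where $f'$ comes from $W$ and determines the branch divisor of $\varphi'$. The maps with a given branch divisor form finitely many orbits under $\mathrm{Aut}(\PP^1)$. The condition $\varphi'(Q)=f'(P)$ leaves two parameters in each orbit. So $\mathcal Z\cap\{\eta=0\}$ has dimension at most $w+2$.

It follows that $\mathcal Z$ has points with $\eta\neq0$ arbitrarily close to $(0,\tilde f_0)$. Such a point is a function $\tilde f$ of degree $d$ on $X$ whose branch divisor is divisible by two. Hence $M(\tilde f)\subset A_d$.

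\emph{The group.} Remove from $\PP^1$ small disjoint discs around the branch points of $f$ and $\varphi$. If $\tilde f$ is close to $\tilde f_0$, then over the complement it is topologically the disjoint union of $f$ and $\varphi$. The loop around $c_0$ therefore gives a $3$-cycle in $M(\tilde f)$. Moreover, a subgroup of $M(\tilde f)$ acts primitively on a set of $m>d/2$ sheets. Consider a system of blocks for $M(\tilde f)$. Either these $m$ sheets lie in one block, or they lie in $m$ different blocks. In both cases the system is trivial, since $m>d/2$. By Lemma \ref{jordan}, $M(\tilde f)=A_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{small} and \ref{glue} show that $\mathcal F(X,d)$ is not empty. Let $f$ be one of its points. Near $f$ in $\Mor_d$, and in a suitable coordinate, the branch divisor is given by a monic polynomial of degree $2(d+g-1)$ with holomorphic coefficients. This polynomial is a square if and only if its lower $d+g-1$ coefficients are certain polynomials in the upper ones. The monodromy group of a function close to $f$ contains $M(f)=A_d$. So $\mathcal F(X,d)$ is defined near $f$ by $d+g-1$ equations, and its dimension is at least
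$$(2d-g+1)-(d+g-1)=d-2g+2 .\qedhere$$
\end{proof}

\section{Sharpness}

Let $d(g)$ be the least integer such that every compact Riemann surface of genus $g$ has functions of degree $d$ with monodromy group $A_d$ for all $d\geq d(g)$. Theorem \ref{main} and the classical count of branch points (see \cite[section 2]{MV}) determine its growth.

\begin{teo}\label{sharp}
For $g\geq2$ we have
$$2g+1\leq d(g)\leq2g+10^6g^{2/3}.$$
In particular $d(g)/g$ tends to $2$. If $X$ is general and $d$ is as in Theorem \ref{main}, then $\dim\mathcal F(X,d)=d-2g+2$.
\end{teo}

\begin{proof}
The upper bound follows from Propositions \ref{small} and \ref{glue}. A function with $M(f)\subset A_d$ has at most $d+g-1$ distinct branch points. By Riemann's existence theorem, the pairs $(X,f)$ with $M(f)=A_d$ form finitely many algebraic families of dimension at most $d+g-1$. Since $\dim\mathcal M_g=3g-3$, we get $\dim\mathcal F(X,d)\leq d-2g+2$ for general $X$. With Theorem \ref{main}, this proves the last statement. If $\mathcal F(X,d)$ is not empty, it contains a free orbit of $\mathrm{Aut}(\PP^1)$. For general $X$ this forces $d-2g+2\geq3$.
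\end{proof}

\begin{remark}
We do not know whether $d(g)=2g+1$ for large $g$, or even whether $d(g)-2g$ is bounded. By Proposition \ref{glue}, boundedness would follow if every surface had a stratum of dimension between $4$ and an absolute constant.
\end{remark}

\section{A bound for the canonical class}

It remains to prove Lemma \ref{can}. Let $W$ be a stratum with pairing $\bp$ and dimension $w\geq9$. In particular $g\geq3$. We first describe $W$ by means of a section of a vector bundle on a smooth projective variety.

Let $\mathcal P$ be a Poincar\'e bundle on $\Pic^k(X)\times X$ and let $D_0$ be an effective divisor of degree $g$ on $X$. The direct image $\mathcal V$ of $\mathcal P(D_0)$ on $\Pic^k(X)$ is a vector bundle of rank $k+1$. Let $\Pi$ be the bundle of lines in $\mathcal V\oplus\mathcal V$, and put $\cL=\mathcal P\otimes\cO_\Pi(1)$ on $\Pi\times X$. There are two tautological sections $s_0,s_1$ of $\cL(D_0)$. Put
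$$\cA=\Pi\times X^N\times(\PP^1)^N,$$
with coordinates $x_i$ and $b_i$ on the last factors. We read $s_0-b_is_1$ homogeneously, as a section of $\cL(D_0)\otimes\cO(h_i)$. Consider the conditions:
\begin{itemize}
\item[a)] $s_0$ and $s_1$ vanish on $D_0$;
\item[b)] $s_0-b_is_1$ vanishes on $D_0+2x_i$, for $i=1,\dots,N$;
\item[c)] $b_i=b_j$ for each pair $(i,j)$ of $\bp$.
\end{itemize}
The restrictions in a) and b) take values in the vector bundle of tuples $(u_0,u_1,v_1,\dots,v_N)$, where $u_0,u_1$ are sections over $D_0$ and $v_i$ is a section over $D_0+2x_i$ with $v_i|_{D_0}=u_0-b_iu_1$. So the three conditions define the zero scheme of a section $\sigma$ of a vector bundle $\cE$ on $\cA$. This bundle has a filtration whose quotients are (the direct images of)
$$\cE_0=\big(\cL(D_0)|_{D_0}\big)^{\oplus2},\qquad \cL|_{2x_i}\otimes\cO(h_i)\ \ (1\leq i\leq N),\qquad\cO(h_i+h_j)\ \ ((i,j)\in\bp).$$
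We have $\dim\cA-\rk\cE=2k+1-g-r=w$.

On the zero scheme of $\sigma$ we regard $s_0,s_1$ as sections of $\cL$. Call a point of this scheme \emph{degenerate} if $s_0,s_1$ have a common zero on $X$, or if two of the $x_i$ coincide. Putting $f=s_0/s_1$ identifies the nondegenerate part with the subscheme of $U$ given by the equations c). Thus $U_\bp$ is the set of nondegenerate zeros at which $d\sigma$ is onto.

Let $Y$ be a resolution of the closure of $W$ in $\cA$ which is an isomorphism over $W$, and let $\iota:Y\to\cA$ be the induced map. Let $\Delta'\leq\Delta$ be the sum of the prime divisors which $\iota$ maps into the set of degenerate points.

\begin{prop}\label{adj}
For every set $A$ of $w-1$ indices,
$$(K_Y+\Delta)\cdot h_A\leq\big(\iota^*(K_\cA+\det\cE)+\Delta'\big)\cdot h_A.$$
\end{prop}

\begin{proof}
Let $\sigma_1,\dots,\sigma_c$ be the components of $\sigma$ in a local frame. The exterior product with $d\sigma_1\wedge\dots\wedge d\sigma_c$ gives an isomorphism $K_Y\to\iota^*(K_\cA+\det\cE)$ over $W$. Let $a_E$ be its order along a component $E$ of $\Delta$, so that
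$$\iota^*(K_\cA+\det\cE)\sim K_Y+\sum a_EE.$$
If $\iota$ contracts $E$, then $E\cdot h_A=0$. So we consider only those $E$ with $\dim\iota(E)=w-1$.

Suppose first that $d\sigma$ is onto at the general point of $\iota(E)$. The zero scheme is smooth there, and $\iota$ is a local isomorphism onto it. Hence $a_E=0$. Since $W$ is closed in $U_\bp$, the points of $\iota(E)$ are degenerate, so $E\leq\Delta'$.

Suppose next that $d\sigma$ is not onto along $\iota(E)$. It is enough to show that $a_E\geq1$. Near a general point of $\iota(E)$, choose coordinates $z_1,\dots,z_{w+c}$ on $\cA$ such that $\iota(E)=\{z_w=\dots=z_{w+c}=0\}$. If $u$ is a local equation of $E$, then $z_1,\dots,z_{w-1},u$ are coordinates on $Y$. Let $\nu\geq1$ be the least order of $z_w,\dots,z_{w+c}$ along $E$; we may assume that it is the order of $z_w$. The form $dz_1\wedge\dots\wedge dz_w$ on $Y$ has order $\nu-1$ along $E$. Its image is a local generator multiplied by
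$$\det\big(\partial\sigma_a/\partial z_{w+b}\big)_{1\leq a,b\leq c}.$$
This determinant vanishes on $\iota(E)$, so its order along $E$ is at least $\nu$. Hence $a_E\geq1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{can}]
Let $\Gamma$ be a component of a general fibre of $b_A$. (If this fibre is empty there is nothing to prove.) It is a smooth curve which meets $W$ and is transversal to $\Delta'$. By Proposition \ref{adj}, it is enough to prove that
\begin{equation}\label{goal}
\big(\iota^*(K_\cA+\det\cE)+\Delta'\big)\cdot\Gamma\leq23\,H\cdot\Gamma .
\end{equation}
We work on the surface $\Gamma\times X$. We keep the names $\cL,s_0,s_1$, we write $x_i$ for the graph of $x_i:\Gamma\to X$, and we write $K$ for the pullback of $K_X$. Put
$$\kappa=K\cdot\cL,\qquad\beta=\cL^2,\qquad \mathcal R=x_1+\dots+x_N .$$
The sections $s_0,s_1$ have finitely many common zeros, hence at most $\beta$ of them.

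Let $y\geq0$ be the degree of $\cL$ on $\Gamma\times\{\mbox{point}\}$. Then $\kappa=(2g-2)y$, and the Hodge index theorem gives $\beta\leq2ky$. As $g\geq3$, we obtain
\begin{equation}\label{beta}
\beta\leq2\kappa .
\end{equation}

The Wronskian of $s_0,s_1$ in the direction of $X$ is a section of $K+2\cL$. Its divisor is $\mathcal R$ plus an effective sum of fibres over $\Gamma$. Therefore
$$K\cdot\mathcal R\leq2\kappa,\qquad\cL\cdot\mathcal R\leq\kappa+2\beta,\qquad\mathcal R^2\leq(K+2\cL)\cdot\mathcal R .$$
Since $x_i^2=-K\cdot x_i$, it follows that
$$\sum_{i<j}x_i\cdot x_j=\tfrac12(\mathcal R^2+K\cdot\mathcal R)\leq(K+\cL)\cdot\mathcal R\leq3\kappa+2\beta .$$
Counting the degenerate points of $\Gamma$, we get $\Delta'\cdot\Gamma\leq3\kappa+3\beta$.

By Grothendieck--Riemann--Roch, the derived direct image of $\cL$ on $\Gamma$ has degree $(\beta-\kappa)/2$. The Euler sequence of $\Pi$ then shows that $K_\Pi+\det\cE_0$ has degree $\kappa-\beta$ on $\Gamma$. The $i$-th factors $X\times\PP^1$ of $\cA$ contribute $K\cdot x_i-2h_i\cdot\Gamma$ to the degree of $K_\cA$. The bundle $\cL|_{2x_i}\otimes\cO(h_i)$ has degree $(K+2\cL)\cdot x_i+2h_i\cdot\Gamma$. The pairs of $\bp$ contribute at most $H\cdot\Gamma$. Hence
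$$\iota^*(K_\cA+\det\cE)\cdot\Gamma\leq\kappa-\beta+2(K+\cL)\cdot\mathcal R+H\cdot\Gamma\leq7\kappa+3\beta+H\cdot\Gamma .$$
By (\ref{beta}), the left side of (\ref{goal}) is at most $22\kappa+H\cdot\Gamma$. It remains to show that $\kappa\leq H\cdot\Gamma$.

Let $\Gamma_\infty=\Gamma\setminus W$, a reduced divisor, and put $e=\deg(K_\Gamma+\Gamma_\infty)$. The common zeros of $s_0,s_1$ lie over $\Gamma_\infty$. Blow up points over $\Gamma_\infty$ to get a surface $\mathcal X$ on which $s_0/s_1$ is a morphism. Let $D$ be the reduced inverse image of $\Gamma_\infty$ in $\mathcal X$, and let $C$ be the fibre of $s_0/s_1$ over a general $t\in\PP^1$. Then $C$ is smooth, nef and transversal to $D$, and $C^2=0$.

The covering $C\setminus D\to\Gamma\setminus\Gamma_\infty$ has degree $k$. It has one simple ramification point for each $i$ and each solution of $b_i=t$ on $\Gamma$, and no other ramification. By adjunction and Hurwitz's formula,
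$$(K_{\mathcal X}+D)\cdot C=ke+H\cdot\Gamma .$$
On the other hand, $K_{\mathcal X}+D$ exceeds the pullback of $K_\Gamma+\Gamma_\infty+K$ by an effective divisor, because logarithmic forms pull back to logarithmic forms. The image of $C$ in $\Gamma\times X$ has class $\cL$, so $(K_{\mathcal X}+D)\cdot C\geq ke+\kappa$. Thus $\kappa\leq H\cdot\Gamma$.
\end{proof}

\end{document}
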